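# Twistors, elliptic fibrations, and real base curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is an old question whether a twistor space on the connected sum $n\mathbb{CP}^2$ of $n>4$ complex projective planes can have algebraic dimension two. Honda and Kreussler showed that it cannot if its half-anti-canonical system is at least a pencil. In this paper we study the question with no assumption on that system, which may be empty.

We show that, for all large $n$, algebraic dimension two is impossible unless all pluri-half-anti-canonical divisors contain a common real irreducible curve. The proof bounds $n$ by the discriminant of the elliptic fibration given by the algebraic reduction. A large discriminant produces a pencil of elliptic surfaces of small degree. We exclude this pencil by a parity formula coming from the absence of real points, and by the vanishing of the third Betti number.

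## 1. Introduction

### 1.1. Background and the main result

Let $Z$ be the twistor space of a self-dual conformal structure on $n\mathbb{CP}^2$ [AHS]. It is a compact complex threefold with a free anti-holomorphic involution $\sigma$, and objects preserved by $\sigma$ are called *real*. The anti-canonical bundle has a natural square root $F$, the *fundamental line bundle*. The algebraic dimension $a(Z)$ equals the Iitaka dimension of $F$.

For every $n>4$ the values $a(Z)=0,1,3$ occur [DF, LB1, P]. The value two occurs when $n=4$ [CK2]. Examples with $a(Z)=2$ and $\dim|F|=1$ were claimed for all $n>4$ in [Fk], but this was contradicted by the following result, which builds on [Kr].

**Proposition 1.1** (Honda–Kreussler [HK]). *If $n>4$ and $a(Z)=2$, then $h^0(F)\le 1$.*

The proof of this result analyses the smooth members of a pencil in $|F|$, as does Honda's classification of Moishezon twistor spaces [Ho]. The case $h^0(F)\le1$ is singled out as open in both papers. The difficulty is that $Z$ then has no evident surface to start from.

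We replace the assumption on $|F|$ by one on the stable base locus.

**Definition 1.2.** A *real base curve* of $Z$ is a real irreducible curve which is contained in every member of $|kF|$ for every $k>0$.

A conjugate pair of curves is not a real base curve. For instance, the twistor spaces classified in [Ho] have none, because the base locus of their fundamental pencil is a cycle without real components. The Campana–Kreussler spaces [CK1] do have one. Our main result is the following.

**Theorem 1.3.** *There is an integer $n_0$ with the following property. If $n\ge n_0$ and $Z$ is a twistor space on $n\mathbb{CP}^2$ without real base curves, then $a(Z)\neq2$.*

Nothing is assumed about $h^0(F)$, or about the number, singularities and normal bundles of the non-real base curves.

The theorem is not a complete solution of the problem. Spaces with a real base curve are not excluded, and we do not compute $n_0$, which depends on Alexeev's boundedness theorem.

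### 1.2. Outline of the proof of Theorem 1.3

If $a(Z)=2$, the algebraic reduction is an elliptic fibration over a real surface $B$. In Section 2 we distinguish the curves on $B$ which lie under a divisor of $Z$ from those which do not. We call them *visible* and *invisible* respectively. Modulo invisible curves, the real Picard number of $B$ is one.

In Section 3 we prove that $h^0(kF)\equiv k+1 \pmod 2$ in a certain range of $k$, provided that there is no real base curve. In Section 4 we bound $n$ in terms of the discriminant on any real contraction of $B$. In Section 5 we run a real minimal model program and find, for large $n$, a ruling of $B$ with many special fibers. The ruling gives a pencil in some $|mF|$.

In Section 6 we show that this pencil cannot exist. In one case the parity formula forces $h^0(F)\ge2$, against Proposition 1.1. In a second case it contradicts $h^0(mF)=2$. The last case contradicts $H^3(Z,\mathbb Q)=0$.

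Several ideas come from elsewhere. The use of the log minimal model program on the base of an elliptic threefold goes back to Grassi [Gr]. Section 4 uses the argument for the birational invariance of the Galois cohomology of the Picard group [Ma]. It also bounds a Mordell–Weil rank by restricting to curves; compare [GMPSW]. That the absence of rational points constrains Euler characteristics is the theme of [ELW].

## 2. The algebraic reduction and its base

Throughout the paper $n>4$, and $Z$ is a twistor space on $n\mathbb{CP}^2$ with $a(Z)=2$. A bar denotes conjugation by the real structure. An *orbit* is a reduced curve $\Gamma\cup\overline\Gamma$ with $\Gamma$ irreducible.

### 2.1. Line bundles on the twistor space

We recall some standard facts [Hi, LB2, P]. We have $H^3(Z,\mathbb Q)=0$ and $H^q(\mathcal O_Z)=0$ for $q>0$, so $\operatorname{Pic}Z\simeq\mathbb Z^{n+1}$. The *degree* of a line bundle is its degree on a twistor line. Non-zero effective divisors have positive degree, and $\deg F=2$. Every $L\in \operatorname{Pic}Z$ satisfies
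$$L+\overline L=(\deg L)\,F .$$
Since $n\mathbb{CP}^2$ is not spin, $F$ is not divisible by two. Hence $L=\overline L$ implies $L\in\mathbb ZF$.

The involution $\sigma$ lifts to an involution of $F$. So if $kF$ has a non-zero meromorphic section, it has a real one. By Riemann–Roch,
$$\chi(kF)=k+1+\tfrac{4-n}{3}\,k(k+1)(k+2)\equiv k+1 \pmod 2. \tag{2.1}$$

**Lemma 2.1.** *Let $\mathcal J\subset\mathcal O_Z$ be a real ideal whose zero scheme $V$ has dimension at most one and contains no real irreducible curve. Then $\chi(kF\otimes\mathcal J)\equiv k+1\pmod 2$.*

*Proof.* The one-dimensional primary components of $V$ come in conjugate pairs. Let $V_1$ be the union of one from each pair. The kernel and cokernel of $\mathcal O_V\to\mathcal O_{V_1}\oplus\mathcal O_{\overline V_1}$ have finite length. These lengths are even because $Z$ has no real point. So $\chi(kF|_V)$ is even, and we apply (2.1). ∎

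### 2.2. Visible and invisible curves

Let $\mathcal K$ be the field of meromorphic functions on $Z$.

**Lemma 2.2.** *For every prime divisor $D\subset Z$, the valuation $\operatorname{ord}_D$ on $\mathcal K$ is a positive multiple of the order along a curve on some model of $\mathcal K$.*

*Proof.* We have $D\cup\overline D\in|dF|$ for some $d>0$, and $h^0(kdF)$ grows quadratically in $k$. So there is a non-constant function with poles only in $D\cup\overline D$. It or its conjugate has a pole along $D$, so the valuation is non-trivial.

The restriction of $H^0(kdF)$ to $D\cup\overline D$ has rank $h^0(kdF)-h^0((k-1)dF)$, which is unbounded. So some element of $\mathcal K$ is non-constant on $D$. By Zariski's criterion the valuation is divisorial. ∎

The general fiber $f$ of the algebraic reduction is an elliptic curve [U, §12]. Since $Z$ is not Moishezon, no divisor on any modification of $Z$ dominates the base. In particular every line bundle has degree zero on $f$.

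By Lemma 2.2, flattening and equivariant resolution, there are real morphisms
$$Z\xleftarrow{\ \mu\ }Y\xrightarrow{\ \phi\ }B$$
with the following properties.

- $B$ is a smooth projective model of $\mathcal K$, $Y$ is smooth, and $\mu$ is a projective modification.
- Every prime divisor of $Z$ is mapped onto a curve of $B$.
- There is a Zariski open set $U\subset B$ over which $\phi$ is smooth and $\mu$ is an open embedding. Both $B\setminus U$ and its inverse image are simple normal crossing divisors.
- The modular invariant $j$ of the fibers is a morphism $B\to\mathbb{CP}^1$.
- $\phi$ is projective locally over $B$.

For the last property, take $Y$ projective over the graph of $Z\dashrightarrow B$. After flattening, this graph has one-dimensional fibers over $B$, so it is locally projective over $B$.

If a prime divisor $D\subset Y$ is mapped onto a curve $\Gamma$, we write $m_D$ for its multiplicity in $\phi^*\Gamma$. We identify the prime divisors of $Z$ with their strict transforms. We call $\Gamma$ *visible* if some divisor of $Z$ lies over it, and *invisible* otherwise.

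Let $l$ be a general twistor line and put $R=\phi_*l$. Since $l$ misses the exceptional locus of $\mu$,
$$R\cdot\Gamma=\sum_{D\subset Z\text{ over }\Gamma}m_D\deg D. \tag{2.2}$$

**Lemma 2.3.** *The divisor $R$ is nef and big, and the invisible curves have negative definite intersection matrix. The classes of $R$ and of the invisible orbits form a basis of the real part of $\operatorname{Pic}(B)\otimes\mathbb Q$.*

*Proof.* By (2.2), $R$ is nef and non-zero, and it is orthogonal exactly to the invisible curves. If $R^2=0$, all deformations of $l$ through a fixed point would be mapped into the support of $R$. This is impossible because they fill an open set. So $R^2>0$, and the Hodge index theorem gives the negative definiteness.

Let $G$ be a real divisor on $B$ with $G\cdot R=0$. Then $\mu_*\phi^*G$ is real of degree zero, so it is the divisor of some $h\in\mathcal K$. Hence $G-\operatorname{div}_B h$ has only invisible components. ∎

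We put
$$P=\frac{2R}{R^2},\qquad N=\mu^*\mu_*\phi^*P-\phi^*P .$$
Then $\mu_*\phi^*P\sim_{\mathbb Q}F$. The real $\mathbb Q$-divisor $N$ is $\mu$-exceptional and $-N$ is $\mu$-nef. So $N\ge0$ by the negativity lemma.

**Lemma 2.4.** *For each divisor $A\sim kF$ on $Z$ there is a unique $\mathbb Q$-divisor $Q_A\sim_{\mathbb Q}kP$ with*
$$\mu^*A=\phi^*Q_A+kN. \tag{2.3}$$
*If $A$ is effective, so is $Q_A$. In particular $\mu(\operatorname{Supp}N)$ lies in every member of $|kF|$, $k>0$.*

*Proof.* Write $A-k\mu_*\phi^*P=\frac1q\operatorname{div}h$ and put $Q_A=kP+\frac1q\operatorname{div}_Bh$. Uniqueness is clear. If $A\ge0$, the visible coefficients of $Q_A$ are non-negative. As $Q_A$ is orthogonal to the invisible curves, negative definiteness gives $Q_A\ge0$. ∎

### 2.3. Anti-canonical divisors on the base

We use the following form of Kollár's theorem [Ko1]; for the analytic case see [Fn, §21] and [Na]. For a locally projective elliptic fibration $\phi:Y\to B$ of manifolds which is smooth outside a simple normal crossing divisor,
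$$\phi_*K_Y=K_B\otimes\mathcal H,\qquad R^1\phi_*K_Y=K_B,\qquad R^2\phi_*K_Y=0. \tag{2.4}$$
Here $\mathcal H$ is the upper canonical extension of the Hodge line bundle. In particular $K_Z=-2F$ has a non-zero meromorphic section.

The *type* of a curve $\Gamma\subset B$ is the Kodaira type [Kd] of the relatively minimal model of $\phi$ over a general transversal disc. We call $\Gamma$ *degenerate* if its type is not ${}_1\mathrm I_0$. We put $\lambda_\Gamma=0$ for the types ${}_r\mathrm I_b$. For the *additive* types we define $\lambda_\Gamma$ as follows.

| type | $\mathrm{II}$ | $\mathrm{III}$ | $\mathrm{IV}$ | $\mathrm I_b^*$ | $\mathrm{IV}^*$ | $\mathrm{III}^*$ | $\mathrm{II}^*$ |
|---|---|---|---|---|---|---|---|
| $\lambda_\Gamma$ | $1/6$ | $1/4$ | $1/3$ | $1/2$ | $2/3$ | $3/4$ | $5/6$ |

Let $J_\infty$ be the polar divisor of $j$, and let $J\sim J_\infty$ be a general real fiber of $j$. Both are zero if $j$ is constant. The discriminant is a section $\delta$ of $\mathcal H^{12}$ with divisor $J_\infty+12\sum\lambda_\Gamma\Gamma$.

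For a prime divisor $D\subset Y$ over $\Gamma$, let $m_Dt_D$ be its coefficient in $K_Y-\phi^*\phi_*K_Y$. By Kodaira's formula,
$$t_D=1-\frac1r+\frac{k_D}{m_D},$$
where $r$ is the multiplicity of the minimal fiber and $k_D\geq 0$ is the discrepancy of $D$ over the minimal surface. A non-multiple minimal fiber has multiplicity at most $11$ at each point. The log canonical threshold of the minimal fiber is $(1-\lambda_\Gamma)/r$. These facts give:

- **(a)** Either $t_D=0$ or $t_D>1/12$. If $r>1$, then $t_D\ge1/2$.
- **(b)** If $t_D=0$, then $D$ is a component of a non-multiple minimal fiber, so $m_D\le6$.
- **(c)** $\lambda_\Gamma+t_D\ge1-1/m_D$.

Now let $A\in|-qK_Z|$ be real, with $12\mid q$, and let $s$ be a section defining it. For a rational $2$-form $\eta$ on $B$, the product $h=s\,\delta^{q/12}\phi^*\eta^{q}$ belongs to $\mathcal K$. We define
$$\Psi=\Psi_A=\tfrac1q\operatorname{div}_Bh-\operatorname{div}\eta+\tfrac1{12}(J-J_\infty)\ \sim_{\mathbb Q}\ -K_B .$$
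Let $c_D$ be the discrepancy of $D$ over $Z$. Computing the order of $h$ along any $D$ over $\Gamma$, we get
$$\Psi=\tfrac1{12}J+\sum_\Gamma\psi_\Gamma\Gamma,\qquad \psi_\Gamma=\lambda_\Gamma+t_D+\frac{q^{-1}\operatorname{ord}_DA-c_D}{m_D}. \tag{2.5}$$
In particular $\psi_\Gamma\ge\lambda_\Gamma+t_D$ when $D$ is a divisor of $Z$. Intersecting with $R$ and using (2.2),
$$\big(K_B+\tfrac1{12}J\big)\cdot R+\sum_{D\subset Z}m_D(\lambda_{\phi(D)}+t_D)\deg D=-4. \tag{2.6}$$

**Lemma 2.5.** *Suppose $Z$ has no real base curve. Let $\Gamma$ be a real irreducible invisible curve whose type is additive or ${}_r\mathrm I_0$. Then $A$ can be chosen so that $\psi_\Gamma<1$, and so that $\psi_\Gamma\le5/6$ in the additive case.*

*Proof.* We choose a distinguished divisor $D$ over $\Gamma$, blowing up $Y$ if necessary.

- For ${}_r\mathrm I_0$, take the elliptic component.
- For $\mathrm{IV}^*,\mathrm{III}^*,\mathrm{II}^*$, take the component of highest multiplicity.
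- For $\mathrm I^*_b$, take the middle component or the blow-up of the middle node.
- For $\mathrm{II},\mathrm{III},\mathrm{IV}$, take the blow-up of the singular point.

This divisor is real and $\mu$-exceptional. As $Z$ has no real point, $\mu(D)$ is a real irreducible curve. Choose $A$ not containing it. Then (2.5) gives $\psi_\Gamma\le\lambda_\Gamma+t_D-1/m_D$. We have $t_D<1$ in the first case and $m_Dt_D\le1$ in the others. ∎

## 3. A parity formula for the pluri-system $|kF|$

Suppose $(k+2)F$ is represented by a divisor $A$. The linear equivalence class of $K_B+\lceil Q_A\rceil$ does not depend on $A$. We put
$$v(k)=h^0\big(K_B+\lceil Q_A\rceil\big),$$
and $v(k)=0$ if there is no such $A$.

**Proposition 3.1.** *Suppose $Z$ has no real base curve. If $k\ge0$ and $v(0)=v(k)=0$, then $h^0(kF)\equiv k+1\pmod2$.*

*Proof.* If $(k+2)F$ has no meromorphic section, then $k$ is odd and $h^0(kF)=0$. So let $A\sim(k+2)F$ and $Q=Q_A$. Put
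$$\mathcal L=K_Y+\lceil\phi^*Q\rceil=K_Y+\mu^*A-\lfloor(k+2)N\rfloor .$$
We compute $\chi(\mathcal L)$ in two ways.

First, the relative Kawamata–Viehweg theorem gives $R^i\mu_*\mathcal L=0$ for $i>0$. Moreover $\mu_*\mathcal L=kF\otimes\mathcal J_k$, where
$$\mathcal J_k=\mu_*\mathcal O_Y\big(K_{Y/Z}-\lfloor(k+2)N\rfloor\big).$$
This is a real ideal whose zeros lie in $\mu(\operatorname{Supp}N)$. By Lemmas 2.1 and 2.4, $\chi(\mathcal L)\equiv k+1\pmod 2$.

Second, the fractional part of $Q$ is supported in $B\setminus U$. Take a Kawamata covering $\tau:B^\sharp\to B$, with group $G$, which makes $Q$ integral and the local monodromies unipotent. Let $\phi^\sharp:Y^\sharp\to B^\sharp$ be an equivariant projective resolution of the pulled-back fibration. As usual,
$$R^i\phi_*\mathcal L=\Big(\tau_*\big(R^i\phi^\sharp_*K_{Y^\sharp}\otimes\mathcal O(\tau^*Q)\big)\Big)^G .$$
Apply (2.4) to $\phi^\sharp$. Its Hodge bundle is nef, since its twelfth power is $\tau^*J$. Also $\tau^*Q$ is nef and big. So the sheaves $R^i\phi_*\mathcal L$ have no higher cohomology, by Kawamata–Viehweg vanishing on $B^\sharp$. Further, $R^1\phi_*\mathcal L=K_B+\lceil Q\rceil$ and $R^2\phi_*\mathcal L=0$. Hence
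$$h^0(kF\otimes\mathcal J_k)-v(k)\equiv k+1\pmod 2. \tag{3.1}$$

For $k=0$ this gives $H^0(\mathcal J_0)\ne0$, so $\mathcal J_0=\mathcal O_Z$. Thus all coefficients of $K_{Y/Z}-2N$ exceed $-1$. Every $A'\in|kF|$ satisfies $\mu^*A'\ge kN$ by Lemma 2.4. So the integral divisor $\mu^*A'+K_{Y/Z}-\lfloor(k+2)N\rfloor$ is effective. Therefore $H^0(kF\otimes\mathcal J_k)=H^0(kF)$, and (3.1) gives the assertion. ∎

The number $J\cdot R$ is the degree of the modular invariant on a general twistor line.

**Corollary 3.2.** *If $Z$ has no real base curve, then $h^0(kF)\equiv k+1\pmod2$ for $0\le k<(J\cdot R)/24$.*

*Proof.* Let $Q$ be as above. If $D\subset Z$ lies over $\Gamma$, the coefficient of $\Gamma$ in $Q$ belongs to $m_D^{-1}\mathbb Z$. Hence
$$\lceil Q\rceil\cdot R\le2(k+2)+\sum_{D\subset Z}(m_D-1)\deg D.$$
With (2.6) and (c), this gives $(K_B+\lceil Q\rceil)\cdot R\le2k-\frac1{12}J\cdot R<0$. So $v(k)=0$ throughout the given range. ∎

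## 4. Bounding $n$ by the discriminant

In this section real base curves are allowed.

### 4.1. Line bundles without meromorphic sections

Put $\mathbb V=R^1\phi_*\mathbb Q$ on $U$. A class $\omega\in H^2(\phi^{-1}(U),\mathbb Q)$ with $\omega(f)=0$ defines a Leray class $[\omega]\in H^1(U,\mathbb V)$. On a loop $\gamma$ with trivial monodromy, $[\omega]$ has a well-defined value in $H^1(f,\mathbb Q)$, namely $\beta\mapsto\omega(\gamma\times\beta)$.

If $\gamma$ is a meridian of a non-degenerate curve $\Gamma$, this value is the residue of $\omega$ along the elliptic component over $\Gamma$, restricted to a fiber. If it vanishes, $[\omega]$ extends across $\Gamma$. In particular, for $L\in\operatorname{Pic}Z$, the class $[c_1(L)]$ extends across all non-degenerate curves.

**Lemma 4.1.** *If $[c_1(L)]=0$, then a positive multiple of $L$ has a non-zero meromorphic section.*

*Proof.* The monodromy of $\mathbb V$ is non-trivial. Otherwise $\mathcal H$ would be trivial. Since $H^0(K_B)=0$ by (2.6), the Leray spectral sequence and (2.4) would then give $H^2(K_Y)\neq0$. This contradicts $H^1(\mathcal O_Y)=0$.

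Let $C\subset B$ be a very general hyperplane section and put $S=\phi^{-1}(C)$. By the Lefschetz theorem, the monodromy along $C\cap U$ is non-trivial. So $R^1\phi_*\mathcal O_S$ is a non-trivial line bundle of degree at most zero, and $H^1(\mathcal O_S)=H^1(\mathcal O_C)$.

By assumption, $c_1(L)$ vanishes rationally over the affine curve $C\cap U$. So on $S$ it is a rational combination of fiber components. Thus a multiple of $L|_S$, twisted by fiber components, is topologically trivial and hence comes from $C$.

It follows that $L$ is torsion on the very general fiber of $\phi$. By Baire's theorem and semi-continuity, $\phi_*\mu^*(qL)\neq0$ for some $q>0$. A rational section of this sheaf gives the required section. ∎

### 4.2. The estimate

**Proposition 4.2.** *Let $B\to B'$ be a real birational morphism onto a normal projective surface. Let $d$ be the number of degenerate curves on $B'$, and let $U'$ be their complement in the smooth locus of $B'$. If $\operatorname{Cl}B'$ is generated by $a$ elements and $\pi_1(U')$ by $b$ elements, then*
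$$n\le1+d+a+2b .$$

*Proof.* Let $\mathcal C\subset\operatorname{Pic}Z$ be the group of divisor classes, and $\mathcal C^0$ its subgroup of degree zero. By Lemma 4.1, the corank of $\mathcal C$ is at most $\dim H^1(U',\mathbb V)\le2b$. So $\operatorname{rank}\mathcal C^0\ge n-2b$.

For a divisor $A$ of degree zero we have $A+\overline A=\operatorname{div}h_A$, with $h_A\in\mathcal K$ real. This defines a homomorphism from $\mathcal C^0$ to the group of real functions modulo real constants and norms $u\overline u$. Let $\mathcal G$ be its image, which is a vector space over $\mathbb F_2$.

If $h_A$ is a constant times $u\overline u$, then $A-\operatorname{div}u$ has the form $A'-\overline{A'}$. The classes $A'-\overline{A'}$ form a group generated by $2\mathcal C^0$ and one further element. Hence
$$\dim\mathcal G\ge n-2b-1 .$$

Let $\Gamma$ be a real irreducible non-degenerate curve. The elliptic component $D\subset Y$ over it is real and has $m_D=1$. So $\operatorname{ord}_\Gamma h_A=2\operatorname{ord}_DA$ is even. Therefore, on a subspace of $\mathcal G$ of codimension at most $d$, we can write $\operatorname{div}_{B'}h=G+\overline G$. The assignment $h\mapsto[G]$ embeds this subspace into
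$$\{x\in\operatorname{Cl}B' : x+\overline x=0\}\big/\{x-\overline x\},$$
which has dimension at most $a$. So $\dim\mathcal G\le d+a$. ∎

## 5. A ruling on the base

### 5.1. Existence of the ruling

Put $\theta_\Gamma=\max(\lambda_\Gamma,1/2)$ if $\Gamma$ is invisible or has a multiple type, and $\theta_\Gamma=\lambda_\Gamma$ otherwise. Define
$$\Theta=\tfrac1{12}J+\sum\theta_\Gamma\Gamma .$$
The pair $(B,\Theta)$ is log smooth with coefficients at most $5/6$, so it is $\frac16$-log canonical. By (2.5) and (a), $\Psi\ge\Theta$ along visible curves.

We use Alexeev's theorem [A]: for fixed $\epsilon>0$, the projective surfaces $X$ which carry an $\epsilon$-log canonical boundary $\Delta$ with $-(K_X+\Delta)$ ample form a bounded family.

**Proposition 5.1.** *There is an absolute constant $n_1$ such that, if $n\ge n_1$, there is a real fibration $p:B\to\mathbb{CP}^1$ whose general fiber $g$ is rational and satisfies $\Theta\cdot g<2$. Moreover, for every $A$, we have $\Psi_A\ge\Theta$ along all horizontal curves.*

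*Proof.* By (2.6), $(K_B+\Theta)\cdot R<0$. So $K_B+\Theta$ is not pseudo-effective. Run the $(K_B+\Theta)$-minimal model program over $\mathbb R$, contracting invisible orbits first for as long as possible.

After this first stage, $K+\Theta$ is non-negative on the remaining invisible curves. Since $\Psi-\Theta\equiv-(K+\Theta)$, negative definiteness gives $\Psi\ge\Theta$ on that surface. Continuing the program, we reach a real Mori fiber space $B'$. If its base is a curve, we are done, because horizontal curves are never contracted.

Otherwise $-(K_{B'}+\Theta)$ is ample, so $B'$ lies in a bounded family of rational surfaces. The degenerate curves lie in $\operatorname{Supp}\Theta\cup\operatorname{Supp}J_\infty$, so their total degree is bounded. Hence $d$, $a$ and $b$ in Proposition 4.2 are bounded, and so is $n$. ∎

From now on $n\ge n_1$. The elliptic surface over $g$ has holomorphic Euler characteristic
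$$\chi=\Big(\tfrac1{12}J+\sum\lambda_\Gamma\Gamma\Big)\cdot g\in\{0,1\}. \tag{5.1}$$

Let $B'$ be obtained from $B$ by contracting all vertical invisible curves. It has rational singularities, so it is projective and $\mathbb Q$-factorial. We keep the same letters for the images of divisors on $B'$.

Let $I$ be the sum of the horizontal invisible curves. Lemma 2.3 gives $I\ne0$, since $g$ is not proportional to $R$. From $\Theta\cdot g<2$ we get $I\cdot g\le3$. So the real Picard number of $B'$ is at most four. Consequently, if $o_s$ is the number of orbits in $p^{-1}(\{s,\overline s\})$, then
$$\sum_{\{s,\overline s\}}(o_s-1)\le2, \tag{5.2}$$
and this sum is zero when $I$ is a single orbit.

We call a fiber of $B'$ *special* if it is reducible, or non-reduced, or contains a degenerate curve.

**Lemma 5.2.** *The number $\nu$ of special fibers satisfies $n\le6\nu+80$.*

*Proof.* The horizontal degenerate curves have total degree at most $23$ on $g$. By (5.2), the special fibers have at most $2\nu+4$ components. So $d\le2\nu+27$. The class group is generated by these components, a fiber and a section, so we may take $a=2\nu+6$.

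The group $\pi_1(U')$ is generated by loops in a general fiber and by lifts of loops around finitely many points of $\mathbb{CP}^1$. For a non-special fiber the lift can be taken to be a meridian, which is trivial. So we may take $b=\nu+23$. Now apply Proposition 4.2. ∎

### 5.2. The special fibers

Let $H$ be a component of $I$, so that $H^2<0$ on $B'$. Since $\Psi\ge0$ on $B'$, adjunction on the normalization $\tilde H$ gives
$$(1-\psi_H)H^2=2\operatorname{genus}(\tilde H)-2+\deg\operatorname{Diff}_{\tilde H}(\Psi-\psi_HH).$$
The different is at least the restriction of $\Psi-\psi_HH$. Its coefficient is at least $1/2$ over each singular point of $B'$ or of $H$ [Ko2, §4.1]. So if $\psi_H\le1$, then
$$\operatorname{genus}(\tilde H)\le1,\qquad\deg\operatorname{Diff}\le2,\qquad(1-\psi_H)\,|H^2|\le2. \tag{5.3}$$

**For the rest of the paper we assume that $Z$ has no real base curve.**

**Lemma 5.3.** *We can choose $A$ and an orbit $\Sigma\subset I$ with $\psi_\Sigma\le1$ such that either $\Sigma\cdot g$ is odd, or $\Sigma=I$ and $\Sigma\cdot g=2$. If $I$ is a single section of additive type, we can also arrange $\psi_\Sigma\le5/6$.*

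*Proof.* We have $\Psi\cdot g=2$, and all components of $I$ have coefficient at least $1/2$. This gives the assertion when $I\cdot g$ is $2$ or $3$.

Suppose $I$ is a section. If its type is ${}_r\mathrm I_b$ with $b>0$, then $\chi=1$, and the rest of $\Psi$ has degree at least one on $g$. For the other types we apply Lemma 2.5. ∎

We fix such $A$ and $\Sigma$. Call a fiber of $B'$ *tame* if it satisfies the following three conditions.

- It is reduced.
- It is irreducible, or consists of two conjugate components.
- We have $\lambda_\Gamma=t_D=0$ for each component $\Gamma$ and each $D\subset Z$ over $\Gamma$.

**Proposition 5.4.** *If $n$ is sufficiently large, one of the following holds.*

1. *More than $600$ tame fibers are contained in $J_\infty$.*
2. *We have $\Sigma=I$ and $\Sigma\cdot g=2$, and more than $104$ tame fibers consist of two conjugate non-degenerate curves.*

*Proof.* Discard the fibers with $o_s>1$, those over branch values of the normalization of $\Sigma$, and those through a point where the different has coefficient at least $1/12$. By (5.2) and (5.3), their number is bounded by an absolute constant.

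Each component of a remaining fiber meets $\Sigma$, and the fiber meets $\Sigma$ transversally at smooth points. So the fiber is reduced, and its components have coefficient less than $1/12$ in $\Psi$. By (2.5) and (a) it is tame. It can be reducible only if $\Sigma\cdot g$ is even.

A tame special fiber either lies in $J_\infty$ or consists of two conjugate non-degenerate curves. The assertion now follows from Lemma 5.2. ∎

## 6. Proof of the main theorem

### 6.1. The pencil on the twistor space

For $s\in\mathbb{CP}^1$ put $T_s=\mu_*\phi^*p^*(s)$. These are non-zero effective divisors, and distinct ones have no common component. Their class is real, so $T_s\in|mF|$, where $2m=g\cdot R$.

**Lemma 6.1.** *Suppose that $\Sigma=I$, that $e:=-\Sigma^2/(\Sigma\cdot g)^2>6$, and that $t_D=0$ for every $D\subset Z$ over a horizontal curve. Then*
$$P\cdot g=\frac1{me}\qquad\text{and}\qquad h^0(mF)=2 .$$
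*Moreover, if $1\le k\le m$ and $A'\in|kF|$ is real, then $mA'$ is a sum of $k$ divisors $T_s$.*

*Proof.* The real class $g+\Sigma/(e\,\Sigma\cdot g)$ on $B'$ is orthogonal to $\Sigma$ and has degree $2m$ on $R$. By Lemma 2.3 it equals $mP$. This gives the first formula.

The divisor $Q_{A'}$ is effective and has degree $k/(me)<1/6$ on $g$. By (b), each non-zero coefficient of a horizontal visible curve in $Q_{A'}$ is at least $1/6$. So the horizontal part of $Q_{A'}$ is a multiple of $\Sigma$. The same holds for $Q_{T_s}$.

Write $mA'-kT_s=\operatorname{div}h$. The horizontal part of $\operatorname{div}_Bh=mQ_{A'}-kQ_{T_s}$ is a multiple of $\Sigma$ of degree zero on $g$, so it vanishes. Hence $h$ comes from $\mathbb{CP}^1$, which proves the last assertion.

For $k=m$, the same argument applied to $A'-T_s$ shows that $A'$ belongs to the pencil. As $H^0(mF)$ is spanned by real sections, $h^0(mF)=2$. ∎

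### 6.2. Many fibers of multiplicative type

**Proposition 6.2.** *Case (1) of Proposition 5.4 does not occur.*

*Proof.* Let $H$ be a component of $I$ with $\psi_H\le1$, and let $b_H$ be its multiplicity in $J_\infty$. By (5.1), $b_H\le12$. By (5.3),
$$24\ge J\cdot H=J_\infty\cdot H>600+b_HH^2 .$$
So $b_H>0$ and $|H^2|>48$. Then (5.3) gives $\psi_H>23/24$.

Thus every component of $I$ has coefficient greater than $23/24$ in $\Psi$. Also $J\cdot g\ge1$, by the above applied to a component of $\Sigma$. Since $\Psi\cdot g=2$, it follows that $I=\Sigma$ is a single section, with $e>48$.

By Lemma 5.3 this section is not additive, and $\chi=1$. Hence
$$\sum_{\Gamma\ne\Sigma}(\psi_\Gamma-\lambda_\Gamma)\,\Gamma\cdot g=1-\psi_\Sigma<\tfrac1{24}.$$
By (2.5) and (a), $t_D=0$ for every $D\subset Z$ over a horizontal curve. So Lemma 6.1 applies.

We have $J\cdot R>600\,g\cdot R=1200m$. By Corollary 3.2,
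$$h^0(kF)\equiv k+1\pmod2\qquad(0\le k\le m).$$
Since $h^0(mF)=2$, the integer $m$ is odd.

We claim that $h^0(F)>0$. This is clear if $m=1$. If $m\ge3$, then $h^0(2F)$ is odd, so there is a real $A'\in|2F|$. Lemma 6.1 gives $mA'=T_s+T_{s'}$. If $s\neq s'$, these two divisors have no common component, so $T_s$ is divisible by $m$. If $s=s'$, the same holds because $m$ is odd. As $\operatorname{Pic}Z$ is torsion free, $\frac1mT_s\in|F|$. This proves the claim.

But $h^0(F)$ is even, so $h^0(F)\ge2$. This contradicts Proposition 1.1. ∎

### 6.3. Many reducible fibers

Assume now case (2) of Proposition 5.4.

**Lemma 6.3.** *We have $e>24$ and $J\cdot g=0$. Every horizontal visible curve is non-degenerate, and the only divisor of $Z$ over it is the elliptic component.*

*Proof.* Let $\pi:\tilde B\to B'$ be the minimal resolution. Contract $\tilde B$ over $\mathbb{CP}^1$ to a minimal ruled surface, and let $K_0$ be the pull-back of its canonical class. Then $\pi^*K_{B'}=K_0+V$ with $V$ effective and vertical, and
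$$K_{B'}^2=8+V\cdot K_0+V\cdot\pi^*K_{B'} .$$
Since all $o_s=1$, both $K_0$ and $\pi^*K_{B'}$ are non-positive on vertical curves. In a reducible tame fiber, each component has $K_{B'}$-degree $-1$. At least one of the two is contracted to the ruled surface, so it occurs in $V$ with coefficient at least one. Hence $K^2_{B'}<8-104=-96$.

The real Picard number of $B'$ is two, so $K_{B'}+\Sigma\equiv cg$ for some $c$. We have
$$2c=(K_{B'}+\Sigma)\cdot\Sigma\le(1-\psi_\Sigma)\Sigma^2\le0 .$$
So $\Sigma^2=K_{B'}^2+4c<-96$, that is, $e>24$.

Adjunction on the at most two components of $\Sigma$ gives $(1-\psi_\Sigma)|\Sigma^2|\le4$. Therefore
$$(\Psi-\psi_\Sigma\Sigma)\cdot g=2(1-\psi_\Sigma)<\tfrac1{12}.$$
So $J\cdot g=0$. By (2.5) and (a), we also get $\lambda_\Gamma=t_D=0$ for horizontal visible curves. ∎

In particular Lemma 6.1 applies, and $\chi=2\lambda_\Sigma$. We exclude the two values of $\chi$ separately.

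**Proposition 6.4.** *In case (2), $\chi\ne1$.*

*Proof.* Suppose $\chi=1$. For a real divisor $A'\sim kF$, the horizontal visible part of $Q_{A'}$ is integral by Lemma 6.3. Let $w(k)\in\mathbb Z/2$ be the parity of its degree on $g$. A real principal divisor has degree zero on $g$, and its part along $\Sigma$ has even degree. So $w(k)$ is independent of $A'$, and it is additive where it is defined.

We have $w(m)=0$. Indeed, if $A'\in|mF|$ is real, it is one of the $T_s$ by Lemma 6.1.

Next take a real rational section of $\phi_*K_Y$. Its divisor on $B$ has degree $\chi-2=-1$ on $g$, so its horizontal visible part has odd degree. By Lemma 6.3, the coefficients of that part are the orders of the corresponding $3$-form on $Z$. Hence $w(2)=1$.

If $m$ were odd, then $w(1)$ would be defined, and $w(2)=2w(1)=0$. So $m$ is even.

Now let $k\in\{2,m+2\}$, and let $Q=Q_{A'}$ with $A'\sim kF$ real. Let $x$ be the degree on $g$ of the visible part of $Q$, and let $y$ be the coefficient of $\Sigma$. Then $x$ is odd, and
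$$0<x+2y=\frac{k}{me}<1 .$$
So $\lceil Q\rceil\cdot g=x+2\lceil y\rceil=1$, and $(K_B+\lceil Q\rceil)\cdot g=-1$. Thus $v(0)=v(m)=0$.

By Proposition 3.1, $h^0(mF)$ is odd. This contradicts $h^0(mF)=2$. ∎

**Proposition 6.5.** *In case (2), $\chi\ne0$.*

*Proof.* Suppose $\chi=0$. Choose a Zariski open set $W\subset\mathbb{CP}^1$, containing no value with a special fiber, such that $U_0=p^{-1}(W)\setminus\Sigma$ is a bundle over $W$ with fiber $\mathbb C^*$. By Lemma 6.3, $\mathbb V$ extends over $U_0$. Let $\gamma$ generate the fundamental group of the fiber $\mathbb C^*$. Since $\lambda_\Sigma=0$ and $J\cdot g=0$, the monodromy along $\gamma$ is trivial. So $\mathbb V$ comes from $W$.

Take four of the fibers in case (2), and write them as $g_i+\overline g_i=p^{-1}(s_i)$. Shrinking $U$, we may assume that it misses them. Meridians of $g_i$ and of $\overline g_i$ both project to a simple loop around $s_i$. In particular $\mathbb V$ is trivial near this fiber.

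Let $D_i\subset Z$ be the divisor over $g_i$. By tameness it is the elliptic component. Its resolution $\tilde D_i$ is an elliptic surface over $\mathbb{CP}^1$ with trivial monodromy. Thus $\chi(\mathcal O_{\tilde D_i})=0$, and there is a non-zero class $\alpha_i\in H^1(\tilde D_i,\mathbb Q)$. As the base is rational, $\alpha_i$ is non-zero on the general fiber.

The Gysin image of $\alpha_i$ lies in $H^3(Z,\mathbb Q)=0$. So there is a class $\omega_i\in H^2(Z\setminus D_i,\mathbb Q)$ with residue $\alpha_i$. Consider the conditions
$$\omega(f)=0\qquad\text{and}\qquad[\omega](\gamma)=0$$
on a combination $\omega=\sum_{i=1}^4c_i\omega_i$. These are three linear equations, so they have a solution with some $c_i\ne0$.

The class $\omega$ has no residue over horizontal visible curves. So $[\omega]$ extends to $U_0$, as explained in Section 4.1. It vanishes on $\gamma$, so it comes from $H^1(W,\mathbb V)$.

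Its values on the meridians of $g_i$ and $\overline g_i$ therefore agree up to monodromy. The first value is $\pm c_i\alpha_i|_f\ne0$. The second is zero, because $\omega$ is defined at the general point of $\overline D_i$. This is a contradiction. ∎

*Completion of the proof of Theorem 1.3.* Suppose that $a(Z)=2$ and that $Z$ has no real base curve. If $n$ exceeds an absolute constant, one of the two cases of Proposition 5.4 holds. The first is excluded by Proposition 6.2. The second is excluded by (5.1) and Propositions 6.4 and 6.5. ∎
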